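\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=20mm,bottom=20mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\textup{-mod}}
\newcommand{\proj}{\textup{-proj}}
\newcommand{\codom}{Q\textup{-codomdim}_{(A,R)}\,}
\newcommand{\dom}{Q\textup{-domdim}_{(A,R)}\,}
\newcommand{\FD}{\mathcal{F}(\tilde{\Delta})}
\newcommand{\FDE}{\mathcal{F}(\tilde{\Delta}_E)}
\newcommand{\FN}{\mathcal{F}(\tilde{\nabla})}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
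\newtheorem*{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{A short proof of Cruz's theorem\\ on split quasi-hereditary covers and Ringel duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Cruz bounds the quality of the cover formed by a Ringel dual in terms of the relative codominant dimension of a characteristic tilting module, and shows that the bound is sharp over a field. We give a short proof over an arbitrary commutative Noetherian ring, using one resolution of the tilting module and dimension shifting. The proof allows any module in the first argument of the extension groups, and it leads to a converse over every ground ring. We also revisit the application to $q$-Schur algebras, where one boundary case needs a correction.
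\end{abstract}

\section{Introduction}

Many algebras of infinite global dimension, such as modular group algebras of symmetric groups, are studied through a Schur functor defined on the modules of a quasi-hereditary algebra. Rouquier \cite{Rou} calls such a situation a quasi-hereditary cover. He measures its quality by the range of degrees in which the Schur functor preserves extensions between modules with a standard filtration. Hemmer and Nakano \cite{HN} obtained such a range for Schur algebras, and Fang and Koenig \cite{FK} explained it by the dominant dimension of the characteristic tilting module.

To treat covers of algebras that need not be self-injective, Cruz \cite{Cr} writes the covering algebra as a Ringel dual $\End_A(T)^{op}$. The Schur functor then corresponds to a module $Q\in\add T$. His main theorem says that the quality of the cover is governed by the codominant dimension of $T$ relative to $Q$. Cruz and Erdmann \cite{CE} have applied it to Temperley--Lieb algebras.

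\paragraph*{Motivation for a new proof}
The only proof that we know is the original one, which has four stages.
\begin{enumerate}[(1)]
\itemsep0em
\item Relative codominant dimension is characterised by the vanishing of $\Tor$ groups, in analogy with a theorem of M\"uller \cite{Mu}.
\item This characterisation is used to spread the hypothesis from $T$ to all modules with a costandard filtration, following an argument of \cite{CrHN}.
\item A Grothendieck spectral sequence turns the vanishing of $\Tor$ into isomorphisms of extension groups.
\item These are carried to the Ringel dual, where a criterion from \cite{CrHN} on the derived right adjoint of the Schur functor is applied.
\end{enumerate}
The hypothesis, however, is just the existence of one exact sequence ending in $T$. \emph{Can the quality of the cover be read off from that sequence directly?}

\paragraph*{Contributions and main results}
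It can. We prove the following result, which is \cite[Theorem 5.3.1(d) and Corollary 5.3.4]{Cr} except that $M$ is no longer required to have a standard filtration.

\begin{thmintroduction}[Theorem \ref{main}]
Let $A$ be a split quasi-hereditary algebra over a commutative Noetherian ring $R$, let $T$ be a characteristic tilting module and let $Q\in\add T$. Put $E=\End_A(T)^{op}$, $P=\Hom_A(T,Q)$ and $B=\End_A(Q)^{op}$, and let $n\geq2$. If $\codom T\geq n$, then $(E,P)$ is a split quasi-hereditary cover of $B$, and $F=\Hom_E(P,-)$ induces isomorphisms
\[
\Ext^j_E(M,N)\longrightarrow\Ext^j_B(FM,FN),\qquad 0\leq j\leq n-2,
\]
for all $M\in E\m$ and all $N$ with a standard filtration. Conversely, if $R$ is a field and $(E,P)$ is an $(n-2)$-faithful cover, then $\codom T\geq n$.
\end{thmintroduction}

The idea is to change the order of the argument. As $F$ is exact on all of $E\m$, it suffices to treat $M=E$, which corresponds to $T$. For $M=E$ and $N=\Hom_A(T,Y)$, the conclusion says precisely that the sequence in the hypothesis stays exact under $\Hom_A(-,Y)$. It does, because its kernels have standard filtrations. The converse is the case $Y=DA$. Thus stages (1)--(3) disappear, and stage (4) becomes a short induction.

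The remaining assertions (a)--(c) of \cite[Theorem 5.3.1]{Cr} are no longer steps towards the cover. We prove them afterwards, in Corollary \ref{costandard} and Proposition \ref{equalities}. From the theory of quasi-hereditary algebras we need only the foundational facts in Proposition \ref{facts}. No result proved in \cite{Cr} is assumed.

The same sequence determines when the cover is $(n-2)$-faithful over any ground ring (Theorem \ref{converse}). Finally, we consider the application to $q$-Schur algebras in \cite[Theorem 8.1.5]{Cr}. We recover it when the relative dominant dimension is at least two, and also when $1+q$ is not a zero divisor (Theorem \ref{schur}). In the remaining case it can fail (Example \ref{counter}). This does not affect the theorem above. All references to \cite{Cr} are to its arXiv version.

The tools are classical, and only their use here is claimed as new. Projectivisation is taken from \cite[II.2]{ARS}, and resolutions by approximations from relative homological algebra \cite{AS}. For comparisons of extension groups by means of such resolutions, see \cite{MS} and \cite[Section 3]{Sa}. The reduction to the regular module is a variant of arguments in \cite{APT} and of the criterion \cite[Propositions 3.0.3 and 3.0.4]{CrHN}; we prove the form that we need.

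\paragraph*{Organisation}
Section \ref{prelim} contains the definitions and standard facts. The main theorem is proved in Subsections \ref{reduction} and \ref{proofmain}, and its companion statements in Subsection \ref{companions}. Section \ref{applications}, on which these proofs do not depend, treats general ground rings and $q$-Schur algebras.

\section{Preliminaries}\label{prelim}

We fix a commutative Noetherian ring $R$ and an $R$-algebra $A$ that is finitely generated and projective over $R$. Modules are finitely generated left modules. We write $\add X$ for the category of direct summands of finite direct sums of copies of $X$, and $D=\Hom_R(-,R)$.

\paragraph{The functor $F_X$}
For $X\in A\m$, put $F_X=\Hom_A(X,-)\colon A\m\to\End_A(X)^{op}\m$. If $X'\in\add X$, then $F_XX'$ is projective, and $F_X$ induces a bijection
\begin{equation}\label{proj}
\Hom_A(X',Y)\xrightarrow{\ \sim\ }\Hom_{\End_A(X)^{op}}(F_XX',F_XY)\qquad\text{for all }Y\in A\m.
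\end{equation}
Both claims are evident for $X'=X$ and follow in general by additivity.

\subsection{Relative codominant dimension}

Let $Q\in A\m$ be projective over $R$.

\begin{Def}[{\cite[Section 3]{Cr}}]
Let $M\in A\m$ be projective over $R$. Its \textbf{relative codominant dimension} $\codom M$ is the supremum of the integers $n\geq1$ for which there is an exact sequence
\begin{equation}\label{defseq}
Q_n\to\cdots\to Q_1\to M\to0,\qquad Q_i\in\add Q,
\end{equation}
that splits over $R$ and stays exact under $F_Q$. It is $0$ if there is no such $n$. The \textbf{relative dominant dimension} $\dom M$ is the codominant dimension of $DM$ relative to $DQ$.
\end{Def}

The splitting over $R$ is automatic, since all terms of \eqref{defseq} are projective over $R$.

By a \textbf{$Q$-resolution} of $M$ we mean a complex
\[
C\colon\quad\cdots\to Q_2\to Q_1\to M\to0,
\]
with $M$ in degree $0$ and $Q_i\in\add Q$ in degree $i$, such that $F_QC$ is exact. Thus $F_QQ_\bullet$ is a projective resolution of $F_QM$, but $C$ itself need not be exact. To construct one, use finitely many generators of the $R$-module $\Hom_A(Q,M)$ to define $Q_1=Q^r\to M$, and repeat with the kernel.

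By \eqref{proj} and the comparison theorem for projective resolutions, any two $Q$-resolutions of $M$ are homotopy equivalent. So $h_i(M):=H_i(C)$ depends only on $M$, up to isomorphism. A sequence \eqref{defseq} extends to a $Q$-resolution that is exact in degrees $<n$, and such a resolution truncates to a sequence \eqref{defseq}. Hence
\begin{equation}\label{first}
\codom M=\inf\{i\geq0\colon h_i(M)\neq0\}.
\end{equation}

\subsection{Split quasi-hereditary algebras}

From now on $A$ is split quasi-hereditary, that is, $A\m$ is a highest weight category over $R$ in the sense of \cite[Section 4.1]{Rou}. Its standard and costandard modules are $\Delta(\lambda)$ and $\nabla(\lambda)$, $\lambda\in\Lambda$; they are projective over $R$. Let $\FD$ be the category of modules with a finite filtration whose factors have the form $\Delta(\lambda)\otimes_RU$ with $U\in R\proj$. Define $\FN$ in the same way. A \textbf{characteristic tilting module} is a module $T$ with $\add T=\FD\cap\FN$, and $E=\End_A(T)^{op}$ is the \textbf{Ringel dual} of $A$.

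\begin{Prop}\label{facts}
With this notation:
\begin{enumerate}[(i)]
\itemsep0em
\item $\FD$ contains the projective modules and is closed under kernels of epimorphisms.
\item $\Ext_A^j(X,Y)=0$ for $X\in\FD$, $Y\in\FN$ and $j>0$.
\item $A^{op}$ is split quasi-hereditary with standard modules $D\nabla(\lambda)$. In particular, $DA\in\FN$.
\item $E$ is split quasi-hereditary with standard modules $F_T\nabla(\lambda)$, and $F_T$ restricts to an equivalence of exact categories $\FN\to\FDE$.
\end{enumerate}
\end{Prop}
\begin{proof}
See \cite[Section 4.1]{Rou}, especially Proposition 4.19, Lemma 4.21 and Proposition 4.26, or the detailed account in \cite{CrT}. Over a field, see \cite{Ri}.
\end{proof}

\subsection{Covers}

Let $P$ be a projective $E$-module and $B=\End_E(P)^{op}$. The \textbf{Schur functor} $F=\Hom_E(P,-)$ is exact, so it induces maps
\[
\varphi^j_{M,N}\colon\Ext^j_E(M,N)\to\Ext^j_B(FM,FN)
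\]
that are compatible with long exact sequences. The pair $(E,P)$ is a \textbf{split quasi-hereditary cover} of $B$ if $F$ is fully faithful on projective modules. For $i\geq0$, it is an \textbf{$i$-faithful cover} if $\varphi^j_{M,N}$ is bijective for all $M,N\in\FDE$ and $0\leq j\leq i$. Such a pair is indeed a cover, because $\FDE$ contains the projective modules.

\section{Covers from a resolution of the characteristic tilting module}

Fix $Q\in\add T$, and put $B=\End_A(Q)^{op}$ and $P=F_TQ$. By \eqref{proj}, $P$ is projective, $\End_E(P)^{op}\simeq B$, and the Schur functor $F=\Hom_E(P,-)$ satisfies
\begin{equation}\label{triangle}
F\circ F_T\simeq F_Q.
\end{equation}
Fix also a $Q$-resolution $C=(\cdots\to Q_2\to Q_1\to T\to0)$ of $T$.

\subsection{Reduction to the regular module}\label{reduction}

\begin{Lemma}\label{key}
Let $Y\in A\m$, $N=F_TY$ and $n\geq2$. Then the following are equivalent.
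\begin{enumerate}[(i)]
\itemsep0em
\item $\Hom_A(C,Y)$ is exact in degrees $<n$.
\item $\varphi^j_{E,N}$ is bijective for $0\leq j\leq n-2$.
\item $\varphi^j_{M,N}$ is bijective for $0\leq j\leq n-2$ and all $M\in E\m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i)$\Leftrightarrow$(ii). By \eqref{proj} and \eqref{triangle}, the complex $\Hom_A(C,Y)$ is isomorphic to
\[
0\to\Hom_E(E,N)\to\Hom_B(F_QQ_1,FN)\to\Hom_B(F_QQ_2,FN)\to\cdots.
\]
Here $F_QQ_\bullet$ is a projective resolution of $F_QT\simeq FE$. The first map is $\varphi^0_{E,N}$ followed by the inclusion of $\Hom_B(FE,FN)$ as the kernel of the second map. So the cohomology is
\[
H^0=\ker\varphi^0_{E,N},\qquad H^1=\coker\varphi^0_{E,N},\qquad H^{j+1}=\Ext^j_B(FE,FN)\quad(j\geq1).
\]
Since $\Ext^j_E(E,N)=0$ for $j\geq1$, the equivalence follows.

(ii)$\Rightarrow$(iii). By additivity, (iii) holds for projective $M$. For general $M$ we use induction on $j$. The case $j=0$ follows from a projective presentation of $M$, as $\Hom_E(-,N)$ and $\Hom_B(F-,FN)$ are left exact. Let $1\leq j\leq n-2$, and choose an exact sequence $0\to M'\to L\to M\to0$ with $L$ projective. Then $\Ext^j_B(FL,FN)\simeq\Ext^j_E(L,N)=0$, so the maps $\varphi$ form a commutative diagram with exact rows
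\[
\begin{array}{ccccccc}
\Ext^{j-1}_E(L,N)&\to&\Ext^{j-1}_E(M',N)&\to&\Ext^j_E(M,N)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
\Ext^{j-1}_B(FL,FN)&\to&\Ext^{j-1}_B(FM',FN)&\to&\Ext^j_B(FM,FN)&\to&0.
\end{array}
\]
The first two vertical maps are bijective by induction, hence so is the third. The implication (iii)$\Rightarrow$(ii) is trivial.
\end{proof}

\subsection{The main theorem}\label{proofmain}

\begin{Theorem}\label{main}
Let $n\geq2$.
\begin{enumerate}[(a)]
\itemsep0em
\item If $\codom T\geq n$, then $\varphi^j_{M,N}$ is bijective for all $M\in E\m$, $N\in\FDE$ and $0\leq j\leq n-2$. In particular, $(E,P)$ is an $(n-2)$-faithful split quasi-hereditary cover of $B$.
\item If $R$ is a field and $(E,P)$ is an $(n-2)$-faithful cover of $B$, then $\codom T\geq n$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) By \eqref{first}, $C$ is exact in degrees $<n$. So its cycles $Z_i$ fit into exact sequences
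\begin{equation}\label{cycles}
0\to Z_i\to Q_i\to Z_{i-1}\to0\qquad(1\leq i\leq n),\qquad Z_0=T.
\end{equation}
By Proposition \ref{facts}(i), all these $Z_i$ lie in $\FD$. By Proposition \ref{facts}(iv), $N\simeq F_TY$ for some $Y\in\FN$. Then $\Ext^1_A(Z_{i-1},Y)=0$, so the sequences \eqref{cycles} stay exact under $\Hom_A(-,Y)$. Splicing them shows that $\Hom_A(C,Y)$ is exact in degrees $<n$. Now apply Lemma \ref{key}.

(b) Both $E$ and $F_TDA$ lie in $\FDE$. By Lemma \ref{key}, the complex $\Hom_A(C,DA)\simeq DC$ is exact in degrees $<n$. As $R$ is a field, so is $C$, and \eqref{first} gives the claim.
\end{proof}

If the codominant dimension is infinite, the theorem applies to every $n$.

\subsection{The functor $F_Q$ on modules with a costandard filtration}\label{companions}

We now prove the other parts of \cite[Theorem 5.3.1]{Cr}. By Proposition \ref{facts}(ii), $F_Q$ is exact on $\FN$. Every $M\in\FN$ fits into an exact sequence
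\begin{equation}\label{tiltcover}
0\to M'\to T'\to M\to0,\qquad T'\in\add T,\quad M'\in\FN.
\end{equation}
To see this, map a free $E$-module onto $F_TM$ and use Proposition \ref{facts}(i) for $E$, together with (iv). Let $\mathcal{F}(F_Q\tilde\nabla)$ be the category of $B$-modules with a finite filtration by modules $F_Q(\nabla(\lambda)\otimes_RU)$, $U\in R\proj$.

\begin{Cor}\label{costandard}
Suppose that $\codom T\geq n\geq2$. Then $F_Q$ induces isomorphisms
\[
\Ext^j_A(M,N)\to\Ext^j_B(F_QM,F_QN)\qquad\text{for }M,N\in\FN,\quad 0\leq j\leq n-2.
\]
If $n\geq3$, then $F_Q\colon\FN\to\mathcal{F}(F_Q\tilde\nabla)$ is an equivalence of exact categories.
\end{Cor}
\begin{proof}
Splicing sequences \eqref{tiltcover} gives a resolution $T_\bullet$ of $M$ in $\add T$ such that $F_TT_\bullet$ is a projective resolution of $F_TM$. By Proposition \ref{facts}(ii), $\Hom_A(T_\bullet,N)$ computes $\Ext^*_A(M,N)$. So, by \eqref{proj}, $F_T$ induces isomorphisms $\Ext^j_A(M,N)\simeq\Ext^j_E(F_TM,F_TN)$. The first claim now follows from Theorem \ref{main} and \eqref{triangle}.

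If $n\geq3$, then $F_Q$ is exact, fully faithful and bijective on $\Ext^1$ on $\FN$. So every extension of $F_QM$ by $F_QN$ is isomorphic to the image of an extension of $M$ by $N$. Hence the essential image is closed under extensions, and therefore equals $\mathcal{F}(F_Q\tilde\nabla)$. For the same reason, the quasi-inverse is exact.
\end{proof}

\begin{Prop}\label{equalities}
We have
\[
\inf_{M\in\FN}\codom M=\codom T=\codom\bigoplus_{\lambda\in\Lambda}\nabla(\lambda).
\]
\end{Prop}
\begin{proof}
Let $0\to X\to Y\to Z\to0$ be an exact sequence in $\FN$. Apply the horseshoe lemma to its image under $F_Q$, and lift the maps by \eqref{proj}. This gives a short exact sequence of $Q$-resolutions, and hence exact sequences
\[
h_i(X)\to h_i(Y)\to h_i(Z)\to h_{i-1}(X),\qquad\text{where }h_{-1}=0.
\]
Also, $h_i$ commutes with finite direct sums. Thus, if $h_i$ vanishes on every $\nabla(\lambda)$, it vanishes on every $\nabla(\lambda)\otimes_RU\in\add\nabla(\lambda)$, and so on $\FN$. If $h_i(T)=0$ for all $i<n$, then \eqref{tiltcover} gives injections $h_i(M)\to h_{i-1}(M')$ for $i<n$. By induction on $i$, these $h_i$ vanish on $\FN$. Since $T$ and $\bigoplus_\lambda\nabla(\lambda)$ belong to $\FN$, both equalities follow from \eqref{first}.
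\end{proof}

\begin{Remark}
We have not used the relative M\"uller theorem of \cite[Subsection 3.1]{Cr}, but its proof takes a short form in this notation. For a $Q$-resolution $Q_\bullet\to M$ we have $Q\otimes_BF_QQ_\bullet\simeq Q_\bullet$. So $h_0(M)$ and $h_1(M)$ are the cokernel and the kernel of the evaluation map $Q\otimes_BF_QM\to M$, and $h_{i+1}(M)\simeq\Tor_i^B(Q,F_QM)$ for $i\geq1$. With \eqref{first}, this is the codominant version of that theorem. The dominant version is the same statement for $A^{op}$, $DQ$ and $DM$. No quasi-hereditary structure is needed here.
\end{Remark}

\section{Applications}\label{applications}

\subsection{A converse over an arbitrary ground ring}

In Theorem \ref{main}(b), the field was needed only to pass from $DC$ to $C$. In general it is $DC$ that measures the cover.

\begin{Theorem}\label{converse}
For $n\geq2$, the pair $(E,P)$ is an $(n-2)$-faithful cover of $B$ if and only if $DC$ is exact in degrees $<n$.
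\end{Theorem}
\begin{proof}
Necessity was shown in the proof of Theorem \ref{main}(b). Suppose that $DC\simeq\Hom_A(C,DA)$ is exact in degrees $<n$, and let $Y\in\FN$. Map a free $A^{op}$-module onto $DY$ and dualise. By Proposition \ref{facts}(i) and (iii), this gives an exact sequence $0\to Y\to(DA)^r\to Y'\to0$ with $Y'\in\FN$. The terms of $C$ lie in $\add T$, so $\Hom_A(C,-)$ turns it into a short exact sequence of complexes. Hence $H^{i-1}\Hom_A(C,Y')$ maps onto $H^i\Hom_A(C,Y)$ for $i<n$. By induction on $i$, these groups vanish for all $Y\in\FN$. Lemma \ref{key} completes the proof.
\end{proof}

The case $c=1$ of the next result extends \cite[Corollary 5.3.6]{Cr} beyond regular domains; compare also \cite[Proposition 4.42]{Rou}.

\begin{Cor}\label{deform}
Suppose that $c=\codom T$ is finite and positive, and that $H_c(C)$ is annihilated by a non-zero-divisor of $R$. Then $(E,P)$ is a $(c-1)$-faithful cover of $B$.
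\end{Cor}
\begin{proof}
The sequences \eqref{cycles} with $i\leq c$ split over $R$. So, over $R$, the complex $C$ is the direct sum of a contractible complex and $\cdots\to Q_{c+1}\to Z_c\to0$. Hence $H^i(DC)=0$ for $i<c$, and $H^c(DC)\simeq\Hom_R(H_c(C),R)=0$. Apply Theorem \ref{converse} with $n=c+1$.
\end{proof}

\subsection{$q$-Schur algebras}

Let $u\in R$ be invertible, $q=u^{-2}$, $V=R^n$ and $Q=V^{\otimes d}$. The Iwahori--Hecke algebra $\mathcal H$ of $S_d$ acts on $Q$, and its generators $t_s$ satisfy $(t_s-u)(t_s+u^{-1})=0$. The \textbf{$q$-Schur algebra} is $A=S_{R,q}(n,d)=\End_{\mathcal H}(Q)$. We use the following standard facts. For the first two, see \cite{DPS}, \cite[Proposition 4.30]{Rou} and \cite{CrT}. For the last two, see \cite[2.2, 3.3, 4.7 and Lemma A3.12]{Do}.
\begin{enumerate}[label=(S\arabic*)]
\itemsep0em
\item $A$ is split quasi-hereditary and $Q\in\add T$. Contravariant duality fixes $Q$ and exchanges $\FD$ with $\FN$.
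\item Let $k$ be the residue field of a prime ideal of $R$. Then $k\otimes_RT$ is a characteristic tilting module for $k\otimes_RA=S_{k,q}(n,d)$. For $X\in\add T$, the $R$-module $\Hom_A(Q,X)$ is projective and its formation commutes with $k\otimes_R-$.
\item Over a field, one may take for $T$ the sum of the products of $q$-exterior powers $\bigwedge^\alpha V=Q/K_\alpha$, where $\alpha$ runs over the compositions of $d$. Here $K_\alpha=\sum_s\ker(t_s-u)$, summed over the simple transpositions in the Young subgroup $S_\alpha$.
\item Over a field $k$, the module $Q$ is projective if $n\geq d$. If $n<d$, then $A$ and the quotient maps $\pi_\alpha\colon Q\to\bigwedge^\alpha V$ arise from those for $S_{k,q}(d,d)$ by an idempotent truncation, which is surjective on homomorphisms between tilting modules.
\end{enumerate}

\begin{Theorem}\label{schur}
Let $A=S_{R,q}(n,d)$, $Q=V^{\otimes d}$ and $c=\dom T$.
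\begin{enumerate}[(a)]
\itemsep0em
\item We have $c=\codom T\geq1$, and $F$ is faithful on $\FDE$.
\item If $c\geq2$, then $(E,P)$ is a $(c-2)$-faithful cover of $B$.
\item If $1+q$ is a non-zero-divisor of $R$, then $(E,P)$ is a $0$-faithful cover of $B$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The duality in (S1) preserves $Q$ and $\add T$, so $c=\codom T$. Thus (b) is a case of Theorem \ref{main}.

Suppose first that $R$ is a field. By (S4), $F_Q\pi_\alpha$ is surjective, so $\pi_\alpha$ begins a $Q$-resolution of $\bigwedge^\alpha V$. Hence $h_0(T)=0$. If $1+q\neq0$, then $u\neq-u^{-1}$, so $\ker(t_s-u)=\im(t_s+u^{-1})$. Then $K_\alpha$ is a sum of images of $Q$, and $h_1(T)=0$ as well.

Now let $R$ be arbitrary, and let $k$ be the residue field of a prime $\mathfrak p$. By (S2), $F_QC$ is contractible over $R$, and $k\otimes_RC$ is a $(k\otimes_RQ)$-resolution of $k\otimes_RT$. The field case and Nakayama's lemma give $H_0(C)=0$, that is, $c\geq1$. By Proposition \ref{equalities}, every module in $\FN$ is then a quotient of a module in $\add Q$. So $F_Q$ is faithful on $\FN$, and (a) follows from \eqref{triangle}.

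Since $Q_1\to T$ is a split epimorphism over $R$, we have $k\otimes_RH_1(C)\simeq H_1(k\otimes_RC)$. This vanishes whenever $1+q\notin\mathfrak p$. So a power of $1+q$ annihilates $H_1(C)$. Now (c) follows from Corollary \ref{deform} if $c=1$, and from (b) otherwise.
\end{proof}

According to \cite[Theorem 8.1.5]{Cr}, the pair $(E,P)$ is a cover for every regular ring $R$, even if $c=1$. The argument there passes from a Laurent polynomial ring to a residue field. The following example shows that the cover property can be lost in this step.

\begin{Example}\label{counter}
Let $R$ be an algebraically closed field of characteristic $2$, and let $u=1$, $n=3$ and $d=4$. We show that $(E,P)$ is not a cover of $B$. Put $X=\bigwedge^3V\otimes V\in\add T$. By \eqref{proj} and \eqref{triangle}, it suffices to find a $B$-homomorphism $F_QX\to F_QQ$ that is not induced by an $A$-homomorphism $X\to Q$.

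For $1\leq i\leq4$, define $p_i\colon Q\to X$ by
\[
p_i(v_1\otimes v_2\otimes v_3\otimes v_4)=\Big(\bigwedge_{l\neq i}v_l\Big)\otimes v_i.
\]
The group $S_4$ permutes these maps, and $B$ is spanned by the image of $S_4$ by Schur--Weyl duality \cite{dCP}. Since $p_4=\pi_{(3,1)}$ and $F_Q\pi_{(3,1)}$ is surjective, the $p_i$ span $F_QX$. Let $e_1,e_2,e_3$ be a basis of $V$. For $i<j$, let $x_{ij}$ be a basis tensor with $e_1$ in places $i$ and $j$, and with $e_2,e_3$ in the other two places. Then $p_i(x_{ij})=p_j(x_{ij})\neq0$, and $p_l(x_{ij})=0$ for $l\neq i,j$. So in any relation $\sum a_ip_i=0$ the four coefficients are equal, and $\sum a_i=0$.

Let $z\in\End_A(Q)$ be the sum of the twelve even permutations. Every basis tensor is fixed by a transposition, so $z$ is also the sum of the odd permutations. Hence $z\circ g=z$ for all $g\in S_4$. It follows that $p_i\mapsto z$ defines a $B$-homomorphism $F_QX\to F_QQ$. If it were induced by $f\colon X\to Q$, then $z(x_{12})=f(p_3(x_{12}))=0$. But $z(x_{12})$ is a sum of twelve distinct basis tensors, a contradiction.
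\end{Example}

\end{document}
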